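\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}

\title[Relaxation to standing waves in SW-LW interactions]{Relaxation to Standing Waves in Aurora Type\\ Short Wave-Long Wave Interactions\\ with Large MHD Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
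\subjclass[2020]{35B40, 35Q35, 35Q55, 76W05}
\keywords{Compressible MHD system, nonlinear Schr\"odinger equations, large time behavior, standing waves}

\begin{document}

\begin{abstract}
We determine the large time behavior of large solutions of a model for aurora type phenomena, in which a cubic nonlinear Schr\"odinger (NLS) equation is posed in the Lagrangian coordinates of a compressible magnetohydrodynamic (MHD) flow. The interaction coefficient is fixed and positive. The NLS equation has no damping and conserves mass. We prove that, for nondegenerate couplings, the viscosity of the fluid nevertheless drives the short wave to the set of standing waves. This holds for every global finite-energy solution on a bounded domain or a torus of dimension at most three, and vacuum is allowed. In particular it holds for the known large smooth solutions on the two-dimensional torus. For planar flows we prove more: the solution converges in the energy norm to a single standing wave, which is determined by its number of zeros and the conserved quantities. The proofs use a rigidity theorem for Schr\"odinger waves of stationary modulus and, in the planar case, a balance between the damping of high frequencies and the growth of the $H^2$ norm.
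\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the final state of short wave-long wave (SW-LW) interactions in a compressible MHD flow with large data. In an aurora, the energy of a fast excitation is absorbed by the medium that carries it. We show that the model studied by Frid, Marroquin and Pan \cite{FMP} has this property, although its short wave equation contains no dissipation.

The system is
\begin{align}
&\rho_t+\Div(\rho\uu)=0,\label{rho}\\
&(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla P=\Div\big(\HH\otimes\HH-\tfrac12|\HH|^2\mathrm{Id}\big)+\Div\mathbb S,\label{mom}\\
&\HH_t-\nabla\times(\uu\times\HH)=\nu\Delta\HH,\qquad\Div\HH=0,\label{mag}\\
&i\psi_t+\Delta_y\psi=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi.\label{nls}
\end{align}
The density $\rho\ge0$, the velocity $\uu\in\R^3$ and the magnetic field $\HH\in\R^3$ depend on $t$ and $x\in\Omega$, where $\Omega$ has dimension $d\in\{1,2,3\}$. The viscous stress is $\mathbb S=\lambda(\rho)(\Div\uu)\mathrm{Id}+\mu(\nabla\uu+\nabla\uu^\top)$. We assume that $\mu,\nu>0$ and that $\lambda\ge-\mu$ is continuous on $[0,\infty)$.

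The wave function $\psi$ and the specific volume $v$ depend on $t$ and on the Lagrangian coordinate $y\in D$. The label $y=Y(t,x)$ is constant along particle paths, and $v(t,Y(t,x))=1/\rho(t,x)$. The mass $\rho\,dx$ becomes $m(y)\,dy$, where $m$ is a fixed positive continuous function on $\overline D$. For mass coordinates $m=1$, and for the choice $Y(0,x)=x$ one has $m=\rho_0$. The total pressure in \eqref{mom} is the value at $y=Y(t,x)$ of
\begin{equation}\label{P}
P(v,z,y)=p(v)-\frac{\alpha}{m(y)}\,g'(v)\,z,\qquad z=h(|\psi|^2),\qquad p(v)=av^{-\gamma},
\end{equation}
and $P=0$ in vacuum. Here $a,\alpha>0$ and $\gamma>\max\{1,d/2\}$.

We treat two geometries. In the first, $\Omega$ and $D$ are bounded domains, $D$ is smooth, and $\uu$, $\HH-\overline\HH$ and $\psi$ vanish on the boundary, where $\overline\HH$ is a constant vector. In the second, $\Omega$ and $D$ are flat tori, $H_0^1$ means $H^1$, and $\overline\HH$ is the mean of $\HH$. On the torus we use Galilean invariance to normalize $\int\rho\uu\,dx=0$.

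The energy is
\begin{align*}
E(t)={}&\int_\Omega\Big(\tfrac12\rho|\uu|^2+\tfrac{a}{\gamma-1}\rho^\gamma+\tfrac12|\HH-\overline\HH|^2\Big)dx\\
&+\int_D\Big(|\nabla\psi|^2+\tfrac12|\psi|^4+\alpha g(v)h(|\psi|^2)\Big)dy .
\end{align*}
Test \eqref{mom}, \eqref{mag} and \eqref{nls} with $\uu$, $\HH-\overline\HH$ and $2\overline\psi_t$. The coupling terms cancel, so smooth solutions satisfy, with equality and with $E_0=E(0)$,
\begin{equation}\label{energy}
E(t)+\int_0^t\!\int_\Omega\big(\mu|\nabla\uu|^2+(\mu+\lambda)(\Div\uu)^2+\nu|\nabla\HH|^2\big)dx\,d\tau\le E_0 .
\end{equation}

Couplings of this type go back to Benney \cite{Be}. The Lagrangian version was introduced by Dias and Frid \cite{DF} for one-dimensional Navier-Stokes flows. Frid, Pan and Zhang \cite{FPZ} and Frid, Jia and Pan \cite{FJP} constructed small solutions in $\R^3$ and obtained decay rates. For large data in a bounded plane domain, the approximation scheme of \cite{FMP} converges when $\alpha$ tends to zero with the regularization. With $\alpha$ fixed, large global solutions were constructed by Marroquin \cite{Ma} for planar flows, and by Frid, Marroquin and Nariyoshi \cite{FMN} on the two-dimensional torus when $\lambda=b\rho^\beta$ with $\beta>4/3$.

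Apart from the energy, the estimates in \cite{Ma,FMN} depend on the length of the time interval. To our knowledge, the behavior of large solutions as $t\to\infty$ has not been determined in any dimension. For the fluid alone, the corresponding question for weak solutions was treated by Feireisl and Petzeltov\'a \cite{FP}. The coupled problem has three further difficulties.
\begin{itemize}
\item The dissipation in \eqref{energy} does not involve $\psi$, and the fluid feels only $|\psi|$.
\item The map $Y$ has no regularity uniform in time, and it degenerates at vacuum.
\item Equation \eqref{nls} does not smooth, so bounded orbits need not be precompact in the energy space.
\end{itemize}

\subsection{Main results}

A \emph{finite-energy solution} is a global distributional solution of \eqref{rho}--\eqref{nls} with the following properties.
\begin{enumerate}
\item[(S1)] We have $\rho\in C([0,\infty);L^1)$, $\psi\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H_0^1)$, $\uu,\HH-\overline\HH\in L^2_{loc}([0,\infty);H_0^1)$ and $\lambda(\rho)\Div\uu\in L^1_{loc}$. Inequality \eqref{energy} holds for a.e.\ $t$.
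\item[(S2)] The functions $Y$ and $v>0$ are measurable, and $t\mapsto v(t)$ is continuous in measure. For every $t$ and every Borel function $F\ge0$,
\begin{equation}\label{change}
\int_{\{\rho>0\}}F(1/\rho,Y)\,\rho\,dx=\int_DF(v,y)\,m\,dy .
\end{equation}
\item[(S3)] Let $\beta\in C_c^1([0,\infty))$ and $\theta\in C(\overline D)$, with $\beta(0)=0$ or $\theta\equiv1$. Then
\begin{equation}\label{renorm}
\big(\beta(\rho)\theta(Y)\big)_t+\Div\big(\beta(\rho)\theta(Y)\uu\big)=\big(\beta(\rho)-\rho\beta'(\rho)\big)\theta(Y)\Div\uu ,
\end{equation}
for test functions which need not vanish on $\partial\Omega$.
\end{enumerate}
Conditions (S2) and (S3) say that $Y$ is a Lagrangian coordinate in the renormalized sense. Strong solutions without vacuum satisfy (S1)--(S3). We write $\psi_0=\psi(0)$, and $\bar v=|\Omega|/\int_Dm\,dy$ for the mean specific volume.

The functions $g,h\ge0$ are smooth, and $g,g',g'',h,h'$ are bounded. We assume that
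\begin{equation}\label{h}
h'\ge0\ \text{ on }[0,\infty),\qquad h'>0\ \text{ on }[0,s_*),\quad\text{for some }s_*\in(0,\infty].
\end{equation}
For $g$ and $\alpha$ we assume one of the following.
\begin{enumerate}
\item[(A)] $g'$ has no zeros in $(0,\infty)$, and $\alpha>0$ is arbitrary.
\item[(B)] $g'$ has compact support in $(0,\infty)$, $g'(\bar v)\ne0$, and $0<\alpha\le\alpha_0$.
\end{enumerate}
Case (B) with $s_*<\infty$ includes couplings with the cut-offs used in \cite{FMP,FMN,Ma}. To define $\alpha_0$, put
\[
K=\frac{\|g'\|_\infty\|h\|_\infty}{\min m},\qquad I=\{v>0:\ |p(v)-p(\bar v)|\le2\alpha_0K\},
\]
and take $\alpha_0>0$ so small that
\begin{equation}\label{alpha0}
\begin{gathered}
4\alpha_0K\le p(\bar v),\qquad g'\ne0\ \text{ on }I,\qquad 2\alpha_0^2\|g'\|_\infty^2<\min_I|p'|,\\
2\alpha_0\|h\|_\infty|g''|\le|p'|\min m\ \text{ on }(0,\infty).
\end{gathered}
\end{equation}
Thus $\alpha_0$ depends on the data only through $\bar v$ and $\min m$.

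\begin{theorem}\label{T1}
There is a constant $C_*$, depending only on $D$, $E_0$ and an upper bound for $\alpha\|g\|_\infty\|h'\|_\infty$, with the following property. Assume {\rm(A)} or {\rm(B)}, and \eqref{h} with $s_*>C_*$. Consider any finite-energy solution. Then every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{convpsi}
\psi(t_n+t)\to e^{-i\omega t}\varphi\quad\text{in }C([-T,T];H^r(D)),\quad\text{for all }r<1,\ T>0 .
\end{equation}
Here $\omega\in\R$, $\varphi\in H_0^1(D)$, $|\varphi|^2\le C_*$ and $\|\varphi\|_{L^2}=\|\psi_0\|_{L^2}$.

In case {\rm(B)}, moreover, the volume of the vacuum tends to zero and $v(t_n+t)\to v_*$ in $C([-T,T];L^1(D))$. The function $v_*$ takes values in $I$, and for some constant $\Pi$,
\begin{equation}\label{stat}
\begin{cases}
-\Delta\varphi+|\varphi|^2\varphi+\alpha g(v_*)h'(|\varphi|^2)\varphi=\omega\varphi,\\
P(v_*,h(|\varphi|^2),y)=\Pi,\qquad\int_Dv_*m\,dy=|\Omega| .
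\end{cases}
\end{equation}
\end{theorem}

If $s_*=\infty$, there is no restriction on the energy. If $h$ has a cut-off, its level only has to exceed a constant determined by the energy.

Theorem 1.1 of \cite{FMN} gives a global strong solution on $\mathbb T^2$, with $m=\rho_0$, for all $H^3$ data with $\rho_0>0$. It assumes $\lambda=b\rho^\beta$ with $b>0$ and $\beta>4/3$, $g(0)=h(0)=0$, and that $g'$ and $h'$ have compact supports in $(0,\infty)$ and $[0,\infty)$ respectively. We therefore obtain the following.

\begin{corollary}\label{C1}
Assume {\rm(B)}, and \eqref{h} with $s_*>C_*$. For each of the large solutions of \cite{FMN}, the distance in $L^1\times H^r$, $r<1$, from $(v,\psi)(t)$ to the set of solutions of \eqref{stat} tends to zero as $t\to\infty$.
\end{corollary}

\begin{remark}
Some nondegeneracy of the coupling is necessary. If $\alpha=0$, as in the limit system of \cite{FMP}, or if $g'(\bar v)=0$, then a uniform fluid at rest solves the system together with \emph{any} solution of the resulting autonomous NLS equation. By contrast, an arbitrarily small $\alpha>0$ produces relaxation under (A) or (B).
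\end{remark}

For planar flows we can say whether all the excess energy of the short wave is lost. Write the velocity as $(u,\ww)$ and the magnetic field as $(1,\bb)$. Take $D=(0,1)$, $m=1$ and $\kappa=2\mu+\lambda$ constant. In Lagrangian coordinates the fluid equations are
\begin{equation}\label{planar}
\begin{aligned}
&v_t=u_y,&&u_t+\big(P+\tfrac12|\bb|^2\big)_y=(\kappa u_y/v)_y,\\
&\ww_t-\bb_y=(\mu\ww_y/v)_y,\qquad&&(v\bb)_t-\ww_y=(\nu\bb_y/v)_y ,
\end{aligned}
\end{equation}
with $u,\ww,\bb,\psi$ equal to zero at $y=0,1$. A \emph{strong solution} of \eqref{planar}, \eqref{nls} is one for which, on bounded time intervals,
\[
v,\ 1/v\in L^\infty_tH^1,\qquad u,\ww,\bb\in L^\infty_tH_0^1\cap L^2_tH^2,\qquad\psi\in L_t^\infty(H^2\cap H_0^1).
\]
For couplings with cut-offs, a global strong solution exists for all data with $0<v_0\in W^{1,\infty}$, $u_0,\ww_0,\bb_0\in H_0^1$ and $\psi_0\in H^2\cap H_0^1$. This is \cite[Theorem 2.1]{Ma} with the thermal pressure equal to zero.

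\begin{theorem}\label{T2}
Assume {\rm(B)} and \eqref{h}, with $h(s)=s$ on $[0,s_*]$ and $s_*>E_0$. Consider a global strong solution of \eqref{planar}, \eqref{nls} with $\psi_0\ne0$. Then there is a solution $(v_*,\varphi)$ of \eqref{stat}, with $\varphi$ real, such that
\[
\|v(t)-v_*\|_{L^\infty}+\|(u,\ww,\bb)(t)\|_{L^2}+\min_{\vartheta\in\R}\|\psi(t)-e^{i\vartheta}\varphi\|_{H^1}\to0\quad\text{as }t\to\infty .
\]
Up to the sign of $\varphi$, the limit is determined by $\bar v$, $\|\psi_0\|_{L^2}$ and the number of zeros of $\varphi$.
\end{theorem}

Two limitations should be stated. First, Theorem \ref{T1} describes solutions and does not construct them. Second, for $d\ge2$ we obtain convergence to a set, and only in $H^r$ with $r<1$. We do not exclude that some energy escapes to infinitely high frequencies.

The outline of the proof of Theorem \ref{T1} is LaSalle's invariance principle in a weak topology, as used in \cite{FP} for fluids and in \cite{BN} for Schr\"odinger equations with feedback. Attraction to standing waves by a different mechanism, radiation to infinity, is the subject of \cite{KK}. Our new steps are the equilibration of the pressure along particle paths and the rigidity statement of Lemma \ref{L:rigid}.

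Theorem \ref{T2} comes from a borderline balance. Heuristically, the fluid damps a short wave of frequency $N$ at the rate $N^{-2}$. We show that by time $t$ the energy can reach only frequencies $N\lesssim\sqrt t$, and we conclude because $\int^\infty dt/t$ diverges.

Section \ref{S2} treats the fluid, and Section \ref{S3} contains two results on the linear Schr\"odinger equation. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorem \ref{T2} in Section \ref{S5}.

\section{Equilibration of the pressure}\label{S2}

Fix a finite-energy solution. Constants $C$ may depend on it, but not on time. Put
\[
\DD(t)=\|\uu(t)\|_{H^1}^2+\|\HH(t)-\overline\HH\|_{H^1}^2 .
\]
By \eqref{energy}, \eqref{change} and Poincar\'e's inequality,
\begin{equation}\label{bounds}
\int_0^\infty\DD\,dt<\infty,\qquad\sup_{t\ge0}\Big(\|\psi\|_{H^1}+\|\rho\|_{L^\gamma}+\int_D(v+v^{1-\gamma})\,dy\Big)<\infty .
\end{equation}
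On the torus, Poincar\'e's inequality for $\uu$ uses $\int\rho\uu\,dx=0$ and the bound on $\|\rho\|_{L^\gamma}$. The last bound in \eqref{bounds} shows that $v(t)$ stays in a compact subset of $(0,\infty)$ outside a set of uniformly small measure. We refer to this as tightness.

Fix $t_n\to\infty$, and write $f_n(t)=f(t_n+t)$ for any function $f$ of time.

\subsection{Slow variation of the specific volume}

\begin{lemma}\label{L:slow}
Let $\beta\in C_c^1([0,\infty))$, and let $B$ be bounded and continuous on $(0,\infty)$. Then, locally uniformly in $t\in\R$,
\[
\int_\Omega\big(\beta(\rho_n(t))-\beta(\rho_n(0))\big)dx\to0,\qquad\|B(v_n(t))-B(v_n(0))\|_{L^1(D)}\to0 .
\]
\end{lemma}

\begin{proof}
Integrating \eqref{renorm} over $\Omega$ gives
\[
\Big|\frac{d}{dt}\int_\Omega\beta(\rho)\theta(Y)\,dx\Big|\le C_\beta\|\theta\|_\infty\DD^{1/2}.
\]
The first claim is the case $\theta=1$. For $B\in C_c^1(0,\infty)$, take $\beta(\rho)=\rho B(1/\rho)$. By \eqref{change} the integral is $\int_DB(v)\theta m\,dy$, and the second claim follows by taking the supremum over $\|\theta\|_\infty\le1$. Tightness extends it to bounded continuous $B$.
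\end{proof}

\subsection{A pressure identity}

The next lemma does not need any bound on $\rho$ beyond the energy, nor any derivative of $Y$.

\begin{lemma}\label{L:press}
There is a function $\pi\in L^\infty(0,\infty)$ such that
\begin{equation}\label{pressid}
\int_\R\chi(t)\int_\Omega\beta(\rho_n)\theta(Y_n)(P_n-\pi_n)\,dx\,dt\to0
\end{equation}
for all $\chi\in C_c^\infty(\R)$ and all $\beta,\theta$ as in {\rm(S3)}.
\end{lemma}

\begin{proof}
Choose $\beta_0\in C_c^1([0,\infty))$ and $\zeta_0\in C_c^\infty(\Omega)$, with values in $[0,1]$, such that $\beta_0=1$ on $[0,4/\bar v]$ and $\int\zeta_0\,dx\ge\frac34|\Omega|$. Since $|\{\rho>4/\bar v\}|\le\frac14|\Omega|$, we have $\int\zeta_0\beta_0(\rho)\,dx\ge\frac12|\Omega|$. For $\zeta\in C_c^\infty(\Omega)$ define
\begin{gather*}
\pi(t)=\frac{\int\zeta_0\beta_0(\rho)P\,dx}{\int\zeta_0\beta_0(\rho)\,dx},\qquad c(t)=\frac{\int\zeta\beta(\rho)\theta(Y)\,dx}{\int\zeta_0\beta_0(\rho)\,dx},\\
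f=\zeta\beta(\rho)\theta(Y)-c(t)\zeta_0\beta_0(\rho).
\end{gather*}
The functions $\pi$, $c$ and $f$ are bounded. The function $f$ has mean zero and vanishes where $\rho$ is large, and
\begin{equation}\label{Pf}
\int_\Omega Pf\,dx=\int_\Omega\zeta\beta(\rho)\theta(Y)(P-\pi)\,dx .
\end{equation}
By \eqref{renorm}, $|c'|\le C\DD^{1/2}$ and
\[
f_t+\Div(f\uu)=R,\qquad\|R\|_{L^2}\le C\DD^{1/2}.
\]

On the torus let $\BB=\nabla\Delta^{-1}$. Otherwise let $\BB$ be the Bogovski\u\i\ operator of a smooth connected subdomain that contains the supports of $\zeta$ and $\zeta_0$; for $d=1$ this is a primitive. We recall its properties \cite[Theorem 10.11]{FN}. It maps test functions of mean zero to test functions, $\Div\BB f=f$, and for $1<q<\infty$,
\[
\|\BB f\|_{W^{1,q}}\le C\|f\|_{L^q},\qquad\|\BB\Div G\|_{L^q}\le C\|G\|_{L^q},
\]
where $G$ has compact support.

Since $\gamma>\max\{1,d/2\}$, we can fix $q<\infty$ with $H^1\subset L^q$ and $1/\gamma+2/q<1$. Then $\BB f$ is bounded in $W^{1,k}$ for every $k<\infty$, and $\|\partial_t\BB f\|_{L^q}\le C\DD^{1/2}$.

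Test \eqref{mom} with $\chi(t-t_n)\BB f$. By H\"older's inequality, the spatial integrals of
\[
\rho\uu\cdot\BB f,\qquad\rho\uu\cdot\partial_t\BB f,\qquad\rho\uu\otimes\uu:\nabla\BB f,\qquad\mu(\nabla\uu+\nabla\uu^\top):\nabla\BB f
\]
are at most $C(\DD^{1/2}+\DD)$. The same bound holds for the magnetic stress, once its constant value at $\overline\HH$ is subtracted. It holds for $\lambda(\rho)f\Div\uu$ because $\lambda(\rho)$ is bounded where $f\ne0$. To justify the test function, mollify $f$ in $(t,x)$ first. The estimates above are uniform in the mollification, except for the terms containing $P$ and $\lambda$, and these converge by dominated convergence.

It follows from \eqref{bounds} that $\int\chi(t-t_n)\int Pf\,dx\,dt\to0$. By \eqref{Pf}, this is \eqref{pressid} with an extra factor $\zeta$. As $\beta(\rho)\theta(Y)(P-\pi)$ is bounded, we may let $\zeta\to1$ in $L^1(\Omega)$.
\end{proof}

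\subsection{The limit system}

The sequence $\psi_n$ is bounded in $L^\infty_tH_0^1$, and $\partial_t\psi_n$ is bounded in $L^\infty_tH^{-1}$. These bounds and \eqref{nls} also give conservation of $\|\psi\|_{L^2}$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item $\psi_n\to\psi_\infty$ in $C([-T,T];H^r)$ for all $r<1$ and $T>0$;
\item $\pi_n\to\Pi$ weakly-* in $L^\infty(-T,T)$ for all $T$, with $\Pi\in L^\infty(\R)$;
\item $v_n(0)$ generates a Young measure $(\sigma_y)_{y\in D}$.
\end{itemize}
By tightness, the $\sigma_y$ are probability measures on $(0,\infty)$. Lemma \ref{L:slow} lets us replace $g(v_n(t))$ by $g(v_n(0))$ in \eqref{nls}. Hence
\begin{equation}\label{limnls}
i\partial_t\psi_\infty+\Delta\psi_\infty=\big(|\psi_\infty|^2+\alpha\langle\sigma_y,g\rangle h'(|\psi_\infty|^2)\big)\psi_\infty,\qquad\|\psi_\infty(t)\|_{L^2}=\|\psi_0\|_{L^2}.
\end{equation}
Put $z=h(|\psi_\infty|^2)$.

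\begin{lemma}\label{L:limit}
For a.e.\ $(t,y)\in\R\times D$,
\begin{equation}\label{equil}
P(v,z(t,y),y)=\Pi(t)\qquad\text{for all }v\in\supp\sigma_y .
\end{equation}
\end{lemma}

\begin{proof}
Take $\beta(\rho)=\rho B(1/\rho)$ in \eqref{pressid}, with $B\in C_c^1(0,\infty)$. By \eqref{change},
\[
\int\chi\int_D\theta\,B(v_n)\big(P(v_n,h(|\psi_n|^2),y)-\pi_n\big)m\,dy\,dt\to0 .
\]
Apply Lemma \ref{L:slow} to $B$, $Bp$ and $Bg'$, and replace $v_n(t)$ by $v_n(0)$. The sequence $h(|\psi_n|^2)$ converges strongly. The term containing $\pi_n$ is now the product of an integral in $t$ and an integral in $y$. We can therefore pass to the limit and find
\[
\int\chi\int_D\theta\,\big\langle\sigma_y,\;B(\cdot)\big(P(\cdot,z(t,y),y)-\Pi(t)\big)\big\rangle\,m\,dy\,dt=0 .
\]
Letting $\chi$, $\theta$ and $B$ run through countable dense families gives \eqref{equil}.
\end{proof}

\section{Two properties of the Schr\"odinger equation}\label{S3}

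\subsection{A pointwise bound in time average}

For $d\ge2$ the energy does not bound $\|\psi\|_{L^\infty}$. It does bound the time average of $|\psi|^2$ at each point, and this is what allows us to treat a cut-off in $h$.

\begin{lemma}\label{L:point}
Let $d\le3$, $f\in L^2(\R;H_0^1(D))$ and $G=if_t+\Delta f\in L^2(\R\times D)$. Then, for a.e.\ $y\in D$,
\[
\int_\R|f(t,y)|^2dt\le C(D)\big(\|f\|_{L^2H^1}^2+\|G\|_{L^2L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Let $e_j$ be an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\Lambda_j\ge0$. We use the spectral cluster bound
\begin{equation}\label{cluster}
\sum_{k\le\sqrt{\Lambda_j}<k+1}|e_j(y)|^2\le C(1+k)^{d-1},\qquad k=0,1,2,\dots
\end{equation}
For the Dirichlet Laplacian on a smooth domain see \cite{Gr,So}. On a torus or an interval it follows by counting lattice points.

Expand $f=\sum f_j(t)e_j$ and take the Fourier transform in $t$, so that $(\tau-\Lambda_j)\hat f_j=\hat G_j$. Put $w_j(\tau)=1+\Lambda_j+(\tau-\Lambda_j)^2$. By the Cauchy-Schwarz inequality,
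\[
|\hat f(\tau,y)|^2\le\Big(\sum_j\frac{|e_j(y)|^2}{w_j(\tau)}\Big)\sum_jw_j(\tau)|\hat f_j(\tau)|^2 .
\]
The integral of the last sum over $\tau$ is at most $C(\|f\|_{L^2H^1}^2+\|G\|_{L^2L^2}^2)$.

It remains to bound the first factor. Let $\ell=\sqrt{\max\{\tau,0\}}$. If $|k-\ell|\ge2$, the distance from $\tau$ to $[k^2,(k+1)^2]$ is at least $k(|k-\ell|-1)$. So, for every $j$ in the $k$-th cluster, $w_j\ge c(1+k)^2(1+(k-\ell)^2)$ when $k\ge1$. By \eqref{cluster} and $d\le3$, the first factor is at most $C+C\sum_k(1+(k-\ell)^2)^{-1}\le C$.
\end{proof}

The right hand side of \eqref{limnls} is bounded in $L^2(D)$, because $H^1\subset L^6$. Apply the lemma to $\psi_\infty$ multiplied by a cut-off in time. This gives
\begin{equation}\label{Cstar}
\int_0^1|\psi_\infty(t,y)|^2dt\le C_*\qquad\text{for a.e. }y\in D,
\end{equation}
which defines the constant of Theorem \ref{T1}. For $D=(0,1)$ we have $|\psi|^2\le\|\psi_y\|_{L^2}^2\le E_0$, and we take $C_*=E_0$.

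\subsection{Waves of stationary modulus}

\begin{lemma}\label{L:rigid}
Let $W\in L^\infty(D)$ be real, $L=-\Delta+W$, and $\Psi(t)=e^{-itL}\Psi_0$ with $0\ne\Psi_0\in H_0^1(D)\cap L^\infty(D)$. If $|\Psi(t)|=|\Psi_0|$ a.e.\ for every $t$, then $\Psi_0$ is an eigenfunction of $L$.
\end{lemma}

We make no assumption on the zeros of $\Psi_0$. In particular, $\Psi_0$ may have vortices, so that its phase is not single valued. We work with the \emph{increment} of the phase in time, which is single valued.

\begin{proof}
\emph{Step 1: the set where the wave does not vanish.} Write $\Psi(t)=\sum_\Lambda e^{-i\Lambda t}\varphi_\Lambda$, where $\Lambda$ runs over the distinct eigenvalues of $L$. The series converges in $C(\R;H_0^1)$, and
\[
G:=\Big(\sum_\Lambda|\nabla\varphi_\Lambda|^2\Big)^{1/2}\in L^2(D).
\]
By elliptic regularity, $\varphi_\Lambda\in C^1(\overline D)$. Let $A=|\Psi_0|$. Averaging $|\Psi(t)|^2$ over long time intervals gives $A^2=\sum|\varphi_\Lambda|^2$ a.e. So $A$ is locally bounded from below on the nonempty open set $U=\bigcup_\Lambda\{\varphi_\Lambda\ne0\}$, and it vanishes a.e.\ outside $U$.

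The current $J(t)=\im(\overline\Psi\nabla\Psi)$ belongs to $C(\R;L^2)$. Since $2\Div J=-\partial_t|\Psi|^2=0$,
\begin{equation}\label{divJ}
\int_DJ(t)\cdot\nabla\zeta\,dy=0\qquad\text{for all }\zeta\in H_0^1(D),\ t\in\R .
\end{equation}

\emph{Step 2: the phase increment.} On a small ball $Q\Subset U$, the function $q(t)=\Psi(t)\overline\Psi_0/A^2$ belongs to $C(\R;H^1(Q;\mathbb S^1))$, and $q(0)=1$. Every map in $H^1(Q;\mathbb S^1)$ has the form $e^{i\Theta}$ with $\Theta\in H^1(Q;\R)$ \cite{BZ}. The function $\Theta$ is unique up to a constant in $2\pi\mathbb Z$. For the map $q(t)$,
\begin{equation}\label{gradTheta}
\nabla\Theta=\im(\bar q\nabla q)=\frac{J(t)-J(0)}{A^2}.
\end{equation}
Thus $\Theta$ minus its mean is continuous in $t$ with values in $H^1(Q)$. The mean is then continuous modulo $2\pi$, and it has exactly one continuous determination that vanishes at $t=0$. By this uniqueness, the phases obtained on overlapping balls agree. They define $\Theta(t)\in H^1_{loc}(U)$, with $\Psi(t)=e^{i\Theta(t)}\Psi_0$ and \eqref{gradTheta} in $U$.

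\emph{Step 3: the increment is locally constant.} Fix $t$. Let $A_N=(\sum_{\Lambda\le N}|\varphi_\Lambda|^2)^{1/2}$. This function is Lipschitz and vanishes on $\partial D$. Also $|\nabla A_N|\le G$, and $A_N\uparrow A$ a.e. Let $\eta(s)=\min\{1,(s-1)_+\}$, and let $T_k$ denote truncation at heights $\pm k$.

The function $\zeta=T_k(\Theta)\eta(A_N/\varepsilon)$ has compact support in $U$, so it lies in $H_0^1(D)$. Use it in \eqref{divJ} at the times $t$ and $0$, and subtract. By \eqref{gradTheta},
\[
\int_{\{|\Theta|<k\}}A^2|\nabla\Theta|^2\,\eta(A_N/\varepsilon)\,dy\le\frac k\varepsilon\int_{\{\varepsilon\le A_N\le2\varepsilon\}}A\big(|\nabla\Psi(t)|+|\nabla\Psi_0|\big)G\,dy .
\]
Let $N\to\infty$. We use monotone convergence on the left, and on the right the inequality $\limsup_N\mathbf 1_{\{\varepsilon\le A_N\le2\varepsilon\}}\le\mathbf 1_{\{\varepsilon\le A\le2\varepsilon\}}$. This gives
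\[
\int_{\{|\Theta|<k\}}A^2|\nabla\Theta|^2\,\eta(A/\varepsilon)\,dy\le2k\int_{\{0<A\le2\varepsilon\}}\big(|\nabla\Psi(t)|+|\nabla\Psi_0|\big)G\,dy .
\]
The right hand side tends to zero with $\varepsilon$. As $k$ is arbitrary, $\nabla\Theta(t)=0$ in $U$.

\emph{Step 4: conclusion.} On a ball $Q\Subset U$, each $\Psi(t)$ is now a constant multiple of $\Psi_0$. Since $\varphi_\Lambda$ is the time average of $e^{i\Lambda t}\Psi(t)$, we get $\varphi_\Lambda=c_\Lambda\Psi_0$ on $Q$ for some constants $c_\Lambda$. If $c_\Lambda\ne0$, then $L\Psi_0=\Lambda\Psi_0$ on $Q$, and this can happen for only one $\Lambda$. Every other $\varphi_\Lambda$ vanishes on $Q$. It then vanishes on the connected set $D$, by unique continuation for $-\Delta+W$ with bounded $W$ \cite[\S17.2]{Ho}.
\end{proof}

\section{Convergence to standing waves}\label{S4}

We now prove Theorem \ref{T1}, keeping the notation of Section \ref{S2}.

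\subsection{The specific volume in case (B)}

By the last condition in \eqref{alpha0}, $P$ is strictly decreasing in $v$. So \eqref{equil} forces $\sigma_y=\delta_{v_*(y)}$ for some function $v_*$. By Lemma \ref{L:slow}, $v_n(t)\to v_*$ in measure, locally uniformly in $t$. Moreover,
\begin{equation}\label{pPi}
|p(v_*(y))-\Pi(t)|\le\alpha K\qquad\text{for a.e. }(t,y).
\end{equation}
Fatou's lemma and \eqref{change} give $\int v_*m\,dy\le|\Omega|$. Hence $v_*\le\bar v$ on a set of positive measure, and
\[
\Pi(t)\ge p(\bar v)-\alpha K\ge\tfrac34p(\bar v)\qquad\text{for a.e. }t .
\]

This lower bound excludes vacuum in the limit. Choose $\epsilon>0$ so that $a\epsilon^\gamma\le\frac12p(\bar v)$ and $g'=0$ on $[1/\epsilon,\infty)$. Then $P\le\frac12p(\bar v)$ wherever $\rho\le\epsilon$. Take $\beta\ge0$ supported in $[0,\epsilon]$, with $\beta=1$ on $[0,\epsilon/2]$.

By Lemma \ref{L:slow}, along a subsequence $\int\beta(\rho_n(t))\,dx$ converges locally uniformly to a constant $\ell\ge0$. Apply \eqref{pressid} with $\theta=1$ and $\chi\ge0$. We find $\frac34p(\bar v)\ell\le\frac12p(\bar v)\ell$, so $\ell=0$. Therefore
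\[
|\{\rho_n(t)=0\}|+\int_{\{v_n(t)\ge2/\epsilon\}}v_n(t)\,m\,dy=|\{\rho_n(t)\le\epsilon/2\}|\to0
\]
locally uniformly in $t$. It follows that $v_n\to v_*$ in $C([-T,T];L^1)$ and that $\int v_*m\,dy=|\Omega|$.

Now $v_*\ge\bar v$ on a set of positive measure as well. So \eqref{pPi} gives first $|\Pi-p(\bar v)|\le\alpha K$, and then $v_*\in I$ a.e.

\subsection{The modulus is stationary}

In both cases (A) and (B), there is now an interval that contains $\supp\sigma_y$ for a.e.\ $y$ and on which $g'$ has a strict sign. Let $t_1$ and $t_2$ be two times at which \eqref{equil} holds for a.e.\ $y$. Subtracting the two identities,
\[
\alpha g'(v)\big(z(t_1,y)-z(t_2,y)\big)=m(y)\big(\Pi(t_2)-\Pi(t_1)\big),\qquad v\in\supp\sigma_y .
\]
Suppose that $\Pi(t_1)\ne\Pi(t_2)$. Then $z(t_1)-z(t_2)$ has one strict sign a.e.\ in $D$. Since $h$ is nondecreasing, so does $|\psi_\infty(t_1)|^2-|\psi_\infty(t_2)|^2$. This contradicts the conservation of mass in \eqref{limnls}. Hence $\Pi$ is constant and $z=z(y)$ does not depend on $t$.

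By \eqref{Cstar}, for a.e.\ $y$ we have $|\psi_\infty(t,y)|^2\le C_*$ on a set of times of positive measure. Thus $z(y)\le h(C_*)$. Since $C_*<s_*$, condition \eqref{h} shows that the equation $h(s)=z(y)$ has only one solution $s$, and that $s\le C_*$. So $|\psi_\infty|^2$ is independent of $t$ and bounded by $C_*$.

\subsection{Conclusion}

Equation \eqref{limnls} is now a linear Schr\"odinger equation with the bounded, time-independent potential
\[
W=|\psi_\infty|^2+\alpha\langle\sigma_y,g\rangle h'(|\psi_\infty|^2).
\]
Therefore $\psi_\infty(t)=e^{-itL}\psi_\infty(0)$, and Lemma \ref{L:rigid} gives $\psi_\infty=e^{-i\omega t}\varphi$. (If $\psi_0=0$, take $\varphi=0$.) In case (B), equations \eqref{limnls} and \eqref{equil} become \eqref{stat}. This proves Theorem \ref{T1}. \qed

\section{Planar flows: convergence in the energy norm}\label{S5}

In this section we prove Theorem \ref{T2}. We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and
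\[
s=|\psi|^2,\qquad J=\im(\overline\psi\psi_y),\qquad f=s+\alpha g(v).
\]
Since $s\le E_0<s_*$, we have $P=p(v)-\alpha g'(v)s$ and $i\psi_t+\psi_{yy}=f\psi$. The energy identity reads
\begin{equation}\label{Eplanar}
\frac{dE}{dt}=-\int_0^1\frac{\kappa u_y^2+\mu|\ww_y|^2+\nu|\bb_y|^2}{v}\,dy .
\end{equation}
In Eulerian variables the solution is a finite-energy solution on $\Omega=(0,\bar v)$, so Theorem \ref{T1} applies to it.

\subsection{A priori estimates}

The first estimate follows the classical arguments of Kanel' \cite{Ka} and Kazhikhov-Shelukhin \cite{KS}.

\begin{lemma}\label{L:v}
For all $t\ge0$ we have $C^{-1}\le v\le C$ and $\|v_y\|\le C$.
\end{lemma}

\begin{proof}
Let $\Sigma=\kappa u_y/v-P-\frac12|\bb|^2$, so that $u_t=\Sigma_y$. Let $\xi$ be the primitive of $u$ in $y$ normalized by $\int v\xi\,dy=0$. Then $|\xi|\le C$, and $\xi_t=\Sigma+\pi_0(t)$ for some function $\pi_0$. Differentiating the normalization gives
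\[
\bar v\,\pi_0=\int_0^1\big(u^2+vP+\tfrac12v|\bb|^2\big)dy .
\]
By Jensen's inequality and the energy bound, $p(\bar v)-\alpha K\le\pi_0\le C$. Furthermore,
\[
(\kappa\log v-\xi)_t=P-\pi_0+\tfrac12|\bb|^2,\qquad\int_0^\infty\|\bb\|_\infty^2\,dt\le\bar v\int_0^\infty\!\!\int_0^1\frac{|\bb_y|^2}{v}\,dy\,dt\le C .
\]
By \eqref{alpha0}, $P-\pi_0\le0$ when $p(v)\le\frac12p(\bar v)$. Also $P-\pi_0\ge0$ when $v$ is small. For fixed $y$, integrate over a maximal time interval on which $v$ is large, or on which it is small. This gives the two pointwise bounds.

Next let $q=u-\kappa v_y/v$. Then
\[
q_t=-\big(P+\tfrac12|\bb|^2\big)_y=\kappa^{-1}v|P_v|\,(u-q)+\alpha g'(v)s_y-\bb\cdot\bb_y ,
\]
where $C^{-1}\le v|P_v|\le C$ by \eqref{alpha0}. Hence $\frac{d}{dt}\|q\|\le-c\|q\|+C+\|\bb_y\|^2$, and $\|q\|$ is bounded.
\end{proof}

From now on we put $\DD=\|u_y\|^2+\|\ww_y\|^2+\|\bb_y\|^2$, which is integrable on $(0,\infty)$. The functions $v$, $\psi$ and $f$ are bounded in $H^1(0,1)$. So the convergences in Theorem \ref{T1} are also uniform in $y$.

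The second estimate uses a modified energy, in the spirit of \cite{OV}. It is modeled on the $H^2$ conservation law of the cubic NLS equation.

\begin{lemma}\label{L:H2}
We have $\|\psi_{yy}(t)\|^2\le C(1+t)$.
\end{lemma}

\begin{proof}
The Schr\"odinger equation gives
\begin{gather*}
s_t=-2J_y,\qquad J_t=\big(\tfrac12s_{yy}-2|\psi_y|^2\big)_y-sf_y,\\
\im(\overline\psi\psi_t)=\tfrac12s_{yy}-|\psi_y|^2-fs .
\end{gather*}
The function $\psi_t$ solves a linear Schr\"odinger equation with potential $f$ and source $f_t\psi$. Here $f_t=s_t+\alpha g'(v)u_y$ is locally square integrable. Since $s$ and $J$ vanish at $y=0,1$, we obtain
\begin{align*}
\frac{d}{dt}\|\psi_t\|^2&=-\int s_t\big(s_{yy}-2|\psi_y|^2-2fs\big)dy-2\alpha\int g'(v)u_y\im(\overline\psi\psi_t)\,dy,\\
\frac{d}{dt}\|J\|^2&=\int s_t\big(\tfrac12s_{yy}-2|\psi_y|^2\big)dy-2\int Jsf_y\,dy,\\
\frac{d}{dt}\|s_y\|^2&=-2\int s_ts_{yy}\,dy .
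\end{align*}
The terms of highest order cancel in $\mathcal Q=\|\psi_t\|^2+\|J\|^2-\frac14\|s_y\|^2$. What remains is
\[
\frac{d\mathcal Q}{dt}=\int J\big(4(fs)_y-2sf_y\big)dy-2\alpha\int g'(v)u_y\im(\overline\psi\psi_t)\,dy\le C+C\|u_y\|\,\|\psi_t\| .
\]
The norms $\|J\|$ and $\|s_y\|$ are bounded, and $\int_0^t\|u_y\|\,d\tau\le C\sqrt t$. So $N(t)=\sup_{[0,t]}\|\psi_t\|$ satisfies $N^2\le C(1+t)+C\sqrt t\,N$. Thus $N^2\le C(1+t)$, and the equation bounds $\psi_{yy}$.
\end{proof}

\subsection{The standing waves}

\begin{lemma}\label{L:unique}
Fix $\bar v$, $M>0$ and an integer $k\ge0$. Up to a constant phase, \eqref{stat} has at most one solution such that $v_*\in I$, $|\varphi|^2\le E_0$, $\|\varphi\|^2=M$ and $\varphi$ has exactly $k$ zeros in $(0,1)$.
\end{lemma}

\begin{proof}
Dirichlet eigenvalues on an interval are simple, so we may take $\varphi$ real. Since $P_v<0$, the relation $P=\Pi$ makes $v_*$ a smooth function of $\varphi^2$. Thus $\varphi$ solves an autonomous second order equation with an odd nonlinearity, and it is odd about each of its zeros. The zeros are therefore the points $j/(k+1)$. On $I_k=(0,1/(k+1))$ we may assume $\varphi>0$, and
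\[
\int_{I_k}\varphi^2dy=\frac{M}{k+1},\qquad\int_{I_k}v_*\,dy=\frac{\bar v}{k+1}.
\]

Take two such solutions, and let $\delta s=\varphi_1^2-\varphi_2^2$ and $\delta v=v_1-v_2$. Both have mean zero on $I_k$. As in \cite{BO},
\[
\int_{I_k}\Big(\frac{\varphi_2''}{\varphi_2}-\frac{\varphi_1''}{\varphi_1}\Big)\delta s\,dy=\int_{I_k}\Big(\varphi_1'-\frac{\varphi_1}{\varphi_2}\varphi_2'\Big)^2+\Big(\varphi_2'-\frac{\varphi_2}{\varphi_1}\varphi_1'\Big)^2dy\ge0 .
\]
With norms taken in $L^2(I_k)$, the first equation in \eqref{stat} then gives
\[
\|\delta s\|\le\alpha\|g'\|_\infty\|\delta v\| .
\]
The difference of the two pressures is constant, hence orthogonal to $\delta v$. This gives
\[
\tfrac12\min_I|p'|\,\|\delta v\|\le\alpha\|g'\|_\infty\|\delta s\| .
\]
By \eqref{alpha0}, $\delta s=\delta v=0$.
\end{proof}

If $\varphi$ has $k$ zeros in $(0,1)$, then $\|\varphi'\|\ge\pi(k+1)\|\varphi\|$. The energy bound therefore leaves finitely many values of $k$. By Theorem \ref{T1} and Lemma \ref{L:unique}, the $\omega$-limit set of $(v,\psi)$ in $L^1\times L^2$ lies in a finite union of disjoint circles $\{(v_*,e^{i\vartheta}\varphi)\}$. The orbit is continuous and precompact in that space, so this set is connected and lies in one circle.

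We fix the corresponding $v_*$, $\omega$ and real $\varphi\ne0$. Then
\begin{equation}\label{weakconv}
\|v(t)-v_*\|_\infty+\min_\vartheta\|\psi(t)-e^{i\vartheta}\varphi\|_\infty\to0 .
\end{equation}
Given $t_n\to\infty$, we may pass to a subsequence and multiply $\psi$ by a constant phase so that
\begin{equation}\label{norm}
\psi(t_n+t)\to e^{-i\omega t}\varphi\quad\text{uniformly for $t$ bounded and $y\in[0,1]$.}
\end{equation}

\subsection{The dissipation controls the short wave}

Let $L=-\partial_y^2+\varphi^2+\alpha g(v_*)$ with Dirichlet conditions, so that $L\varphi=\omega\varphi$.

\begin{lemma}\label{L:ingham}
There are $T,c>0$ such that, for all $\eta\in L^2(0,1)$,
\[
\int_0^T\big\|\varphi\,\re\big(e^{-it(L-\omega)}\eta\big)\big\|^2dt\ge c\,\dist(\eta,i\R\varphi)^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalues $\Lambda_k=\pi^2k^2+O(1)$ of $L$ are simple. The real normalized eigenfunctions $e_k$ are uniformly bounded. Let $\omega=\Lambda_l$, so that $\varphi$ is a real multiple of $e_l$. For $\eta=\sum c_ke_k$,
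\[
2\re\big(e^{-it(L-\omega)}\eta\big)=\sum_\tau A_\tau(y)e^{-i\tau t},
\]
where $\tau$ runs over the set $\{\pm(\Lambda_k-\omega)\}$. Here $A_0=2(\re c_l)e_l$. For $\tau>0$,
\[
A_\tau=c_ke_k+\bar c_je_j,\qquad\Lambda_k=\omega+\tau,\quad\Lambda_j=\omega-\tau,
\]
where a term is omitted if the eigenvalue does not exist.

Distinct frequencies $\tau$ are separated by some $\delta>0$. Ingham's inequality \cite{In} states that, for $T>2\pi/\delta$,
\[
\int_0^T\Big|\sum_\tau A_\tau e^{-i\tau t}\Big|^2dt\ge c\sum_\tau|A_\tau|^2 .
\]
Multiply by $\varphi^2$ and integrate in $y$. It remains to see that $\|\varphi A_\tau\|^2\ge c(|c_k|^2+|c_j|^2)$, uniformly in $\tau>0$. The second term of $A_\tau$ occurs for only finitely many $\tau$, and for these the bound follows from linear independence. For the others, $\inf_k\|\varphi e_k\|>0$, because the $e_k$ are normalized and uniformly bounded and $\varphi\ne0$ a.e.
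\end{proof}

We measure the motion of the short wave, apart from its phase, by
\[
\Gamma(t)=\max_{0\le\tau\le1}\ \min_{\vartheta\in\R}\ \|e^{i\vartheta}\psi(t+\tau)-\psi(t)\| .
\]

\begin{lemma}\label{L:obs}
For all large $t$ we have $\Gamma(t)^2\le C\int_t^{t+T+1}\DD\,d\tau$.
\end{lemma}

\begin{proof}
We argue by compactness. If the claim fails, there are $t_n\to\infty$ such that $\Gamma_n=\Gamma(t_n)>0$ and
\begin{equation}\label{small}
\epsilon_n^2:=\Gamma_n^{-2}\int_{t_n}^{t_n+T+1}\DD\,d\tau\to0 .
\end{equation}
We may assume \eqref{norm}, which implies $\Gamma_n\to0$. Let $(\tau_n,\vartheta_n)$ attain $\Gamma_n$.

For $0\le t\le T$ we compare two solutions. The first is the translate by $t_n$, whose components we write without an index. The second is the translate by $t_n+\tau_n$, with the wave function multiplied by $e^{i\vartheta_n}$; we mark it with $\sharp$. For any quantity $F$, put $\tilde F=(F^\sharp-F)/\Gamma_n$. The choice of $(\tau_n,\vartheta_n)$ gives
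\begin{equation}\label{init}
\|\tilde\psi(0)\|=1,\qquad\im\int_0^1\tilde\psi(0)\,\overline{\psi(0)}\,dy=0 .
\end{equation}

\emph{Step 1: bounds.} By \eqref{small} and $v_t=u_y$,
\[
\|\tilde v\|_{L^\infty_tL^2}+\|\tilde u\|_{L^2_tH_0^1}+\big\|\widetilde{\kappa u_y/v}\big\|_{L^2_tL^2}+\big\|\widetilde{|\bb|^2}\big\|_{L^2_tL^2}\le C\epsilon_n .
\]
For the last term we used $\||\bb|^2\|\le\|\bb\|\,\|\bb\|_\infty\le C\|\bb_y\|$. Moreover,
\begin{equation}\label{diffeq}
i\tilde\psi_t+\tilde\psi_{yy}=f^\sharp\tilde\psi+\big(\tilde s+\alpha\widetilde{g(v)}\big)\psi,\qquad\tilde s=\re\big(\overline{(\psi^\sharp+\psi)}\,\tilde\psi\big).
\end{equation}
By Gronwall's inequality, $\tilde\psi$ and $\tilde s$ are bounded in $L^\infty(0,T;L^2)$. In particular $\psi^\sharp-\psi\to0$, so $\psi^\sharp$ also converges uniformly to $e^{-i\omega t}\varphi$.

\emph{Step 2: $\tilde s\to0$ in $L^2((0,T)\times(0,1))$.} Let $\zeta(t,y)=\int_0^y\tilde s\,dy'$. By conservation of mass, $\zeta$ vanishes at $y=0,1$, and so it is bounded in $L^\infty_tH_0^1$. Its time derivative is
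\[
\zeta_t=-2\tilde J=-2\im\big(\overline{\psi^\sharp}\,\tilde\psi_y+\overline{\tilde\psi}\,\psi_y\big).
\]
This is bounded in $L^\infty_tH^{-1}$, since $\psi$ and $\psi^\sharp$ are bounded in $H^1$.

Test $\tilde u_t=\tilde\Sigma_y$ with $\chi(t)\zeta$, where $0\le\chi\in C_c^\infty(0,T)$ and $\Sigma$ is as in Lemma \ref{L:v}. We get
\[
\iint\chi\,\tilde\Sigma\,\tilde s\,dy\,dt=\iint\tilde u\,(\chi'\zeta+\chi\zeta_t)\,dy\,dt=O(\epsilon_n).
\]
By Step 1, $\tilde\Sigma=\alpha g'(v^\sharp)\tilde s+O(\epsilon_n)$ in $L^2$. By \eqref{weakconv} and \eqref{alpha0}, $g'(v^\sharp)$ has one sign and stays away from zero for large $n$. Hence $\iint\chi\tilde s^2\to0$. As $\chi$ is arbitrary and $\tilde s$ is bounded in $L^\infty_tL^2$, the claim follows.

\emph{Step 3: contradiction.} We know that $f^\sharp\to\varphi^2+\alpha g(v_*)$ uniformly. By Step 2, \eqref{diffeq} and Duhamel's formula,
\[
\tilde\psi(t)-e^{-itL}\tilde\psi(0)\to0\quad\text{in }C([0,T];L^2).
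\]
Inserting this in the formula for $\tilde s$, we find that $\varphi\re(e^{-it(L-\omega)}\tilde\psi(0))\to0$ in $L^2((0,T)\times(0,1))$. Lemma \ref{L:ingham} gives $\dist(\tilde\psi(0),i\R\varphi)\to0$. Since $\psi(0)\to\varphi$, the orthogonality in \eqref{init} now forces $\tilde\psi(0)\to0$. This contradicts $\|\tilde\psi(0)\|=1$.
\end{proof}

\subsection{Conclusion}

The function $t\mapsto\DD(t)+\int_t^{t+T+1}\DD\,d\tau$ is integrable on $(0,\infty)$, whereas $1/t$ is not integrable at infinity. By Lemma \ref{L:obs}, there are therefore $t_n\to\infty$ with
\begin{equation}\label{goodtimes}
\DD(t_n)\to0,\qquad\sqrt{t_n}\,\Gamma(t_n)\to0 .
\end{equation}
We may assume \eqref{norm}. Take $0\le\chi\in C_c^\infty(0,1)$ with integral one, and set
\[
\Phi_n=\int_0^1\chi(\tau)e^{i\omega\tau}\psi(t_n+\tau)\,d\tau .
\]
Use $\psi_{yy}=f\psi-i\psi_t$ and integrate by parts in $\tau$. This shows that $\Phi_n$ is bounded in $H^2\cap H_0^1$. Together with \eqref{norm}, it gives $\Phi_n\to\varphi$ in $H^1$.

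Let $c_n\psi(t_n)$ be the orthogonal projection of $\Phi_n$ onto $\mathbb C\psi(t_n)$ in $L^2$, and let $r_n=\Phi_n-c_n\psi(t_n)$. Then $c_n\to1$, and $\|r_n\|\le\Gamma(t_n)$ by the definition of $\Gamma$. By Lemma \ref{L:H2} and \eqref{goodtimes},
\[
\|\partial_yr_n\|^2\le\|r_n\|\,\|\partial_y^2r_n\|\le C\,\Gamma(t_n)\sqrt{1+t_n}\to0 .
\]
Hence $\psi(t_n)\to\varphi$ in $H^1$. We also have $(u,\ww,\bb)(t_n)\to0$ and $v(t_n)\to v_*$ uniformly. So $E(t_n)$ tends to the energy of the state $(v_*,\varphi)$ with the fluid at rest. By \eqref{Eplanar}, $E$ is nonincreasing, and so $E(t)$ has the same limit as $t\to\infty$.

By \eqref{weakconv}, the terms of $E$ that depend only on $v$ and $|\psi|$ converge. Consequently,
\[
\frac12\int_0^1\big(u^2+|\ww|^2+v|\bb|^2\big)dy+\|\psi_y(t)\|^2\to\|\varphi'\|^2 .
\]
Again by \eqref{weakconv}, there are phases $\vartheta(t)$ such that $e^{-i\vartheta(t)}\psi(t)\to\varphi$ weakly in $H_0^1$. Lower semicontinuity of the norm shows that the first integral tends to zero and that $\|\psi_y(t)\|\to\|\varphi'\|$. So the convergence is strong in $H^1$. The last assertion of Theorem \ref{T2} is Lemma \ref{L:unique}, and the proof is complete. \qed

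\end{document}
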